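# The sharp bound for compact subvarieties of $A_g\otimes\mathbb C$ on which $c_i(\mathbb E)$ vanishes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $g$ and $i$ we find the largest dimension of a compact subvariety of the moduli space of complex principally polarized Abelian $g$-folds on which the $i$-th Chern class of the Hodge bundle vanishes. It is $\lfloor i^2/4\rfloor$ when $g\ge 2i$. We also classify the extremal subvarieties of dimension at least $i$.

## §1. Introduction and Results

Write $A_g$ for the moduli space of complex principally polarized Abelian varieties of dimension $g$, and $\lambda_i=c_i(\mathbb E)$ for the Chern classes of its Hodge bundle. Subvarieties are closed and irreducible.

**1.1 Main Theorem.** *Let $1\le i\le g$ and put $m=\min(i,\lfloor g/2\rfloor)$. If $X\subset A_g$ is a compact subvariety with $\lambda_i|_X=0$ in $H^{2i}(X,\mathbb R)$, then*
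$$\dim X\le \max\left(i-1,\ \left\lfloor \frac{m^2}{4}\right\rfloor\right).\tag{1}$$
*For every pair $(g,i)$ there is such an $X$ for which equality holds.*

**1.2 Corollary.** *On a compact subvariety of $A_g$ of dimension $d$, the class $\lambda_i$ is nonzero for every $i<2\sqrt d$. If $g\le7$, it is nonzero for every $i\le d$.*

Van der Geer [G99] proved the bound $i(i-1)/2$ in every characteristic. In characteristic $p$ it is attained by the product of the $p$-rank zero locus of $A_i$ with a fixed Abelian variety. Keel and Sadun [KS03] lowered it by one over $\mathbb C$ for $i\ge3$, which settled a conjecture of Oort.

More recently Grushevsky, Mondello, Salvati Manni and Tsimerman [GMST24] showed that the largest dimension of any compact subvariety of $A_g$ is $\max(g-1,\lfloor\lfloor g/2\rfloor^2/4\rfloor)$. Since $\lambda_g=0$ on $A_g$, this is the case $i=g$ of Theorem 1.1. It also gives (1) when $g\ge16$ and $i\ge\lfloor g/2\rfloor$. For fixed $i$ and large $g$, however, it does not improve on [KS03]. For example, for $(g,i)=(7,4)$, $(15,7)$, $(100,20)$ the better of the two earlier bounds is $5$, $14$, $189$, while the true maxima are $3$, $12$, $100$. Our proof does not use the results of [GMST24].

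The term $i-1$ in (1) is attained by any compact subvariety of that dimension. The other term comes from unitary groups. Let $V=\mathbb Q^{2g}$ with its symplectic form $\psi$. Suppose $V=U\oplus U^\perp$, and that a CM field $E$ of degree $2e$ acts on $U$ with complex conjugation as adjoint involution. Then $\psi|_U$ comes from a Hermitian form of rank $n=\dim_EU$, with signatures $(p_1,q_1),\dots,(p_e,q_e)$. The $E$-linear points of the Siegel space of $U$ form a symmetric domain $D_U$ of dimension $\sum p_jq_j$. We call the image of $D_U\times\{\text{point}\}$ in $A_g$ a *unitary subvariety* with these signatures. It is compact if one of the signatures is definite.

**1.3 Theorem.** *In Theorem 1.1 suppose that $\lfloor m^2/4\rfloor\ge i$. The subvarieties giving equality in (1) are exactly the following.*

(a) *The unitary subvarieties with $e\ge2$, one signature $(\lfloor m/2\rfloor,\lceil m/2\rceil)$, and all other signatures definite.*

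(b) *For $g=15$ and $9\le i\le12$, the unitary subvarieties with signatures $(2,3),(2,3),(5,0)$.*

(c) *For $g=11$ and $i=6$, the images of products $D_U\times Z$, where $U$ has signatures $(2,2),(4,0)$ and $Z$ lies over a compact surface in $A_3$.*

The proof also decides, for any given compact $X$, which $\lambda_i$ vanish on it. Let $H$ be the connected algebraic monodromy group of $X$. In 2.3 we attach two integers to each connected normal $\mathbb Q$-subgroup $N\subset H$. The first, $a_N$, is the dimension of $X$ modulo $N$. The second, $r_N$, is computed from the representation of $N$ on $V$ by Theorem 2.5.

**1.4 Theorem.** *Let $X\subset A_g$ be a compact subvariety. Then $\lambda_i|_X=0$ if and only if $i>a_N+r_N$ for some $N$.*

Several ideas below come from earlier work. The reduction to the rank of an evaluation map is that of [KS03]. André, Corvaja and Zannier, with an appendix by Gao [ACZ20], applied the Ax–Schanuel theorem to the loci along which a fixed cohomology class stays holomorphic. They obtained rank $g$ for Hodge generic subvarieties of dimension at least $g$. Section 3 extends their argument, and its outcome has the same shape as Gao's formula for the rank of the Betti map [Gao20]. Contradicting compactness by means of a moving elliptic curve goes back to Colombo–Pirola [CP90] and Izadi [Izadi98]. That device, Satake's classification, the Hasse principle and the unitary examples all appear in [GMST24].

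## §2. Proof of Main Theorem

This section reduces Theorem 1.1 to four statements, which are proved in §§3–6.

Let $\mathcal H_g$ be the Siegel space. A point $x$ is a Lagrangian $F_x\subset V_{\mathbb C}$ on which $\sqrt{-1}\,\psi(w,\bar w)$ is positive definite, and $F_x$ is the fibre of $\mathbb E$. We pass to the level 3 cover of $A_g$, so that $q:\mathcal H_g\to A_g$ is an unramified covering.

**2.1 The evaluation rank.** The tangent space $T_x\mathcal H_g$ consists of the $\xi\in\mathfrak{sp}(V_{\mathbb C})$ that kill $\bar F_x$ and send $F_x$ into $\bar F_x$. For $v\in F_x$ put $e_v(\xi)=\xi v$. The map $\xi\mapsto(1+\xi)F_x$ identifies a bounded open subset of $T_x\mathcal H_g$ with $\mathcal H_g$. We call this the *chart at $x$*. In it, the condition $v\in F_y$ is the linear equation $\xi v=0$.

Let $X\subset A_g$ be a subvariety, and let $\mathcal X$ be a connected component of the preimage of its smooth locus. A *subvariation* is a rational subspace $U\subset V$ that is a Hodge substructure at every $x\in\mathcal X$. Then $V=U\oplus U^\perp$, and $U^\perp$ is also a subvariation. Put
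$$r(U)=\max\{\dim e_v(T_x\mathcal X)\ :\ x\in\mathcal X,\ v\in F_x\cap U_{\mathbb C}\},\qquad r(X)=r(V).$$
The function $r$ is subadditive on direct sums. The differential at $(x,v)$ of the map
$$\Phi_U:\{(x,v):x\in\mathcal X,\ v\in F_x\cap U_{\mathbb C}\}\to U_{\mathbb C},\qquad (x,v)\mapsto v,\tag{2}$$
has image $(F_x\cap U_{\mathbb C})\oplus e_v(T_x\mathcal X)$.

**2.2 Lemma.** *If $X$ is compact, then $\lambda_i|_X=0$ if and only if $r(X)<i$.*

*Proof.* By [KS03, Corollary 2.4], $\lambda_i$ is represented by a form $\tilde c_i$ which at $x$ is a positive multiple of the average of $\omega_v^i$ over unit vectors $v\in F_x$. Here $\omega_v$ is the semipositive $(1,1)$-form obtained by pulling back the Hodge metric by $e_v$.

If $r(X)\ge i$, then $\int_X\tilde c_i\wedge\kappa^{\dim X-i}>0$ for a Kähler form $\kappa$. If $r(X)<i$, then $\tilde c_i$ vanishes on the smooth locus of $X$. By Whitney's condition (a) it then vanishes on every stratum of a Whitney stratification, so its integral over every semialgebraic cycle in $X$ is zero. The same argument applies to the full preimage of a subvariety in the level cover, so passing to that cover is harmless. ∎

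**2.3 Monodromy.** Let $H$ be the identity component of the Zariski closure of the stabilizer of $\mathcal X$ in the covering group. Let $G$ be the generic Mumford–Tate group on $\mathcal X$. It is the Mumford–Tate group of every $x$ outside a countable union of proper analytic subsets, and such $x$ are called *Hodge generic*.

We use the following results of Deligne, André and Moonen ([André92, Theorem 1], [Moonen98, §3]). The group $H$ is semisimple and normal in $G$. The orbit $D=H(\mathbb R)^+x$ is a Hermitian symmetric subdomain containing $\mathcal X$. Its image $q(D)$ is the smallest weakly special subvariety containing $X$. None of this changes if the smooth locus is replaced by a dense Zariski open subset.

Write $\mathfrak h_{\mathbb R}=\bigoplus\mathfrak h_\sigma$ as a sum of simple ideals, the *real factors*. They are absolutely simple. At $x\in D$ put $\mathfrak p_\sigma=\mathfrak h_{\sigma,\mathbb C}\cap T_x\mathcal H_g$. Then $T_xD=\bigoplus\mathfrak p_\sigma$, and $\mathfrak p_\sigma=0$ exactly when $\mathfrak h_\sigma$ is compact. Set
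$$V_\sigma=\mathfrak h_\sigma V_{\mathbb C},\quad g_\sigma=\tfrac12\dim V_\sigma,\quad d_\sigma=\dim\mathfrak p_\sigma,\quad r_\sigma=\max_{v\in F_x}\dim e_v(\mathfrak p_\sigma),\quad \delta_\sigma=d_\sigma-r_\sigma.$$
By homogeneity these numbers do not depend on $x$.

For a connected normal $\mathbb Q$-subgroup $N\subset H$, define $\mathfrak p_N$, $d_N$, $r_N$, $\delta_N$ by summing over the real factors of $N$. The domain splits as $D=D_N\times D'$, with the orbits of $N(\mathbb R)^+$ as the fibres over $D'$. Let $a_N$ be the generic rank of the projection $\mathcal X\to D'$. Thus
$$\dim X\le a_N+d_N.\tag{3}$$
Call a $\mathbb Q$-simple factor $K$ of $H$ *full* if $\dim e_v(\mathrm{pr}_KT_x\mathcal X)=r_K$ for some $x\in\mathcal X$ and $v\in F_x$. Here $\mathrm{pr}_K$ is the projection to $\mathfrak p_K$.

In §3 we prove the following, which does not need compactness.

**2.4 Theorem.** *We have $r(X)=\min_N(a_N+r_N)$. The minimum is attained by an $N$ all of whose $\mathbb Q$-simple factors are full.*

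With Lemma 2.2 this gives Theorem 1.4. For the minimizing $N$, inequality (3) becomes
$$\dim X\le r(X)+\delta_N.\tag{4}$$
The numbers $\delta_\sigma$ are computed in §4.

**2.5 Theorem.** *The real factors with $\delta_\sigma>0$ are those in the following table, where $n=p+q$ in type A.*

| type | $\mathfrak h_\sigma$ | $V_\sigma$ | range | $g_\sigma$ | $d_\sigma$ | $r_\sigma$ | $\delta_\sigma$ |
|---|---|---|---|---|---|---|---|
| A | $\mathfrak{su}(p,q)$ | $(\mathbb C^n\oplus\mathbb C^{n*})^k$ | $1\le k<\min(p,q)$ | $kn$ | $pq$ | $kn-k^2$ | $(p-k)(q-k)$ |
| C | $\mathfrak{sp}(2n,\mathbb R)$ | $(\mathbb C^{2n})^k$ | $1\le k<n$ | $kn$ | $\binom{n+1}2$ | $kn-\binom k2$ | $\binom{n-k+1}2$ |
| D | $\mathfrak{so}^*(2n)$ | $(\mathbb C^{2n})^k$ | $k$ even, $2\le k\le n-2$ | $kn$ | $\binom n2$ | $kn-\binom{k+1}2$ | $\binom{n-k}2$ |
| S | $\mathfrak{so}(2,10)$ | one half-spin module | $k=1$ | $16$ | $10$ | $9$ | $1$ |

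Call a $\mathbb Q$-simple factor $K$ *deficient* if $\delta_K>0$. Let $e$ be its number of real factors. They are Galois conjugate over $\mathbb C$, so a deficient $K$ has a well defined type and parameters $n,k$. Compactness enters through the next result, proved in §5.

**2.6 Theorem.** *Let $X$ be compact.*

(a) *Every nonzero subvariation $U$ has $r(U)<\frac12\dim U$.*

(b) *Let $K$ be a full deficient factor of type A, C or D. Then either $K$ has a compact real factor, or $K$ has type A with $k\ge2$ and $e\ge2$. In particular $e\ge2$, and $K$ is not of type C with $k=1$.*

Put $f(y)=\lfloor y^2/4\rfloor$. In §6 we deduce:

**2.7 Theorem.** *If $X$ is compact and $\dim X>r(X)$, then*
$$\dim X\le f(r(X)+1)\qquad\text{and}\qquad\dim X\le f(\lfloor g/2\rfloor).\tag{5}$$

*Proof of Theorem 1.1.* By Lemma 2.2, $r(X)\le i-1$. If $\dim X=r(X)$, then (1) holds. Otherwise (5) gives $\dim X\le f(m)$.

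The boundary of the Satake compactification has codimension $g$. So a general complete intersection of dimension $i-1$ is a compact subvariety of $A_g$, and $\lambda_i$ vanishes on it. This proves sharpness when $f(m)\le i-1$, in particular when $m\le3$.

For $m\ge4$, let $E=\mathbb Q(\sqrt2,\sqrt{-1})$. Give $U=E^m$ the diagonal Hermitian form $h$ with $\lfloor m/2\rfloor$ entries $1$ and $\lceil m/2\rceil$ entries $\sqrt2$. Its signatures are $(m,0)$ and $(\lfloor m/2\rfloor,\lceil m/2\rceil)$. Since $2m\le g$, the symplectic space $(U,\mathrm{tr}_{E/\mathbb Q}(\sqrt{-1}\,h))$ embeds in $V$. The resulting unitary subvariety is compact, because $h$ is anisotropic, and it has dimension $f(m)$. By row A with $k=1$, its evaluation rank is $m-1<i$. So $\lambda_i$ vanishes on it. ∎

Corollary 1.2 follows from Lemma 2.2 and (5), since $f(y)\ge y-1$, with equality for $1\le y\le3$.

## §3. The rank formula

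We first recall how $H$ acts on $V$; see [Satake65] and [Deligne79, §1.3].

**3.1 Lemma.** *Fix $x\in D$ and a noncompact real factor $\sigma$. The other noncompact factors act trivially on $V_\sigma$. Every $\mathfrak h_\sigma$-submodule and every $\mathfrak h_\sigma$-endomorphism of $V_\sigma$ is compatible with the Hodge decomposition.*

*Proof.* Let $z$ act by $\frac12$ on $F_x$ and by $-\frac12$ on $\bar F_x$. It normalizes $\mathfrak h_{\mathbb C}$. So $z=z'+\sum z_\sigma$, where $z_\sigma\in\mathfrak h_{\sigma,\mathbb C}$ and $z'$ is semisimple and centralizes $\mathfrak h_{\mathbb C}$. Decompose the eigenspaces of $z'$ into irreducible $\mathfrak h_{\mathbb C}$-modules. Each is a tensor product $\bigotimes M_\sigma$.

If $\sigma$ is noncompact and $M_\sigma$ is nontrivial, then $z_\sigma$ has at least two eigenvalues on $M_\sigma$. Since $z$ has only two eigenvalues, there is at most one such $\sigma$. Then $z_\sigma$ has exactly two eigenvalues, and the larger one cuts out $F_x$. Thus $z-z_\sigma$ is a scalar on each $\mathfrak h_\sigma$-isotypic component of $V_\sigma$. ∎

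It follows that $e_v(\mathfrak p_N)=\bigoplus_\sigma e_v(\mathfrak p_\sigma)$, the sum running over the factors of $N$. This space has dimension at most $r_N$, with equality for general $v$.

We use the Ax–Schanuel theorem in the following form. It is [MPT19, Theorem 1.1], applied to the Shimura variety covering $S$.

**3.2 Theorem (Mok–Pila–Tsimerman).** *Let $L\subset\mathcal H_g$ be a connected, locally closed complex submanifold, contained in an algebraic subvariety $Z$ of the Lagrangian Grassmannian. Let $Y$ be the Zariski closure of $q(L)$, and let $S$ be the smallest weakly special subvariety containing $Y$. Then*
$$\dim Z+\dim Y\ge\dim L+\dim S.$$

*Proof of Theorem 2.4.* There are only finitely many $N$. So we can choose a Hodge generic $x\in\mathcal X$ and a vector $v\in F_x$ such that

- each projection $\mathcal X\to D'$ has rank $a_N$ at $x$;
- $e_v$ has rank $r(X)$ on $T_x\mathcal X$;
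- $e_v$ has rank $r_\sigma$ on each $\mathfrak p_\sigma$.

The space $T_x\mathcal X\cap\mathfrak p_N$ has codimension $a_N$ in $T_x\mathcal X$. Hence $r(X)\le a_N+r_N$ for every $N$.

The map $\Phi_V$ of (2) has constant rank near $(x,v)$. Therefore, in a small neighbourhood of $x$,
$$L=\{y\in\mathcal X: v\in F_y\}$$
is a connected manifold of dimension $\delta=\dim X-r(X)$. We take the neighbourhood so small that the first two conditions above hold at every $y\in L$.

Let $Y$ be the Zariski closure of $q(L)$. Choose $y\in L$ lying over a smooth point of $Y$. Let $\mathcal Y\subset\mathcal X$ be the component through $y$ of the preimage of $Y^{\rm sm}\cap X^{\rm sm}$. Let $N\subset H$ be its connected monodromy group and $G_Y\subset G$ its generic Mumford–Tate group.

The closed submanifold $N(\mathbb R)^+y$ contains an open subset of $L$, hence all of $L$, hence $x$. Since $N\subset G_Y$, the Mumford–Tate group of $x$ lies in $G_Y$. Thus $G_Y=G$. So $N$ is normal in $G$, and therefore in $H$.

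In the chart at $x$, the orbit $N(\mathbb R)^+x$ is an open subset of $\mathfrak p_N$; this is its Harish-Chandra realization. So $L$ lies in the linear space $\ker(e_v|\mathfrak p_N)$, which has dimension $\delta_N$. Theorem 3.2 gives
$$\dim Y\ge\delta+d_N-\delta_N=\delta+r_N.\tag{6}$$

Now work at $y$. We have $T_y\mathcal Y\subset T_y\mathcal X\cap\mathfrak p_N$, so $\dim Y\le\dim X-a_N$. With (6) this gives $r(X)\ge a_N+r_N$, so $N$ attains the minimum.

The kernel of $e_v$ on $T_y\mathcal X$ has dimension $\delta$. By (6), $e_v(T_y\mathcal Y)$ has dimension at least $r_N$. It is contained in $\bigoplus_{K\subset N}e_v(\mathfrak p_K)$, whose summands have dimension at most $r_K$. So the two spaces coincide and each summand has dimension $r_K$. Projecting to the summands shows that every $\mathbb Q$-simple factor $K$ of $N$ is full. ∎

## §4. Linear algebra

By Satake's classification ([Satake65], [Deligne79, §1.3]), the noncompact $\mathfrak h_\sigma$ and the irreducible constituents of $V_\sigma$ are among the following:

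- $\mathfrak{su}(p,q)$ with $p,q\ge2$: the standard module and its dual;
- $\mathfrak{sp}(2n,\mathbb R)$ with $n\ge2$, or $\mathfrak{so}^*(2n)$ with $n\ge5$: the standard module;
- $\mathfrak{su}(a,1)$ with $a\ge1$: exterior powers of the standard module;
- $\mathfrak{so}(2,a)$ with $a\ge5$: the spin or half-spin modules.

**4.1 Lemma.** *For the modules in rows A, C, D, the formulas for $r_\sigma$ and $\delta_\sigma$ in the table hold whenever $k\le\min(p,q)$ in type A, and whenever $k\le n$ in types C and D. For larger $k$, a general $e_v$ is injective on $\mathfrak p_\sigma$.*

*Proof.* The space $\mathfrak p_\sigma$ consists of all $p\times q$ matrices, of the symmetric $n\times n$ matrices, or of the skew $n\times n$ matrices, respectively. In type A, $v$ consists of $k$ vectors in $\mathbb C^q$ and $k$ vectors in $\mathbb C^p$, to which $e_v$ applies $\xi$ and $-\xi^t$. In types C and D it consists of $k$ vectors in $\mathbb C^n$, to which $e_v$ applies $\xi$.

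In the stated range, general such vectors can be taken to be the first $k$ basis vectors. The kernel then consists of the matrices whose first $k$ rows and columns vanish. This gives the formulas. The kernel is zero at the top of the range, and hence beyond it. ∎

*Proof of Theorem 2.5.* We use two remarks. First, $V_\sigma$ is symplectic. So it is self-dual, and an orthogonal constituent has even multiplicity. Second, $\mathfrak p_\sigma$ acts faithfully on every constituent. So if a *proper* summand of $V_\sigma$ has general kernel of dimension at most one, then $\delta_\sigma=0$: a suitable vector in another summand is not killed by the remaining line.

Lemma 4.1 covers the first two items of Satake's list.

For $\mathfrak{su}(a,1)$, self-duality gives a constituent $\Lambda^j\mathbb C^{a+1}$ with $1\le j\le(a+1)/2$. On it, evaluation is $\xi\mapsto\xi\wedge v$, with $\xi\in\mathbb C^a$ and $v\in\Lambda^{j-1}\mathbb C^a$. If $j=1$, this is injective for $v\neq0$. If $j\ge3$, it is injective when $v$ is a sum of two coordinate monomials with disjoint supports. If $j=2$, the general kernel is a line. But $\Lambda^2\mathbb C^{a+1}$ is not symplectic for $a\ge3$, so it is a proper summand. In all cases $\delta_\sigma=0$.

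For $\mathfrak{so}(2,a)$, put $l=\lfloor a/2\rfloor$. Here $\mathfrak p_\sigma=\mathbb C^a$, and evaluation is Clifford multiplication on a spinor of $\mathfrak{so}(a)$. Write $\mathbb C^a=W\oplus W^*$, adding a line if $a$ is odd, and let $w_1,\dots,w_l$ be a basis of $W$. The spinors form $\Lambda W$. On it $W$ acts by exterior product, $W^*$ by contraction, and the extra line by the parity operator. For even $a$ we may assume by symmetry that the even half occurs.

- Let $a\ge7$ be odd or divisible by 4. Comparing degrees shows that no nonzero vector kills $1+w_1\cdots w_l$.
- Let $a=2l$ with $l\ge7$ odd. Take $v=1+w_1\cdots w_{l-1}+w_1w_2w_3w_l$. If $\xi v=0$, the terms of degree 1 show that $\xi\in W^*$. The terms of degrees 3 and $l-2$ then show that $\xi=0$.
- Let $a=10$. The spinor $1+w_1w_2w_3w_4$ has a dense orbit [Igusa70], and its annihilator is the line $\mathbb Cw_5^*$. So $\delta_\sigma=1$ if $V_\sigma$ is irreducible, and $\delta_\sigma=0$ otherwise.
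- Let $a=5$. The spin module of $\mathfrak{so}(7)$ is orthogonal, so it occurs at least twice. The spinors $1$ and $w_1w_2$ have annihilators $W^*$ and $W$. So $\delta_\sigma=0$.
- Let $a=6$. Either half-spin module is the standard module of $\mathfrak{so}^*(8)\cong\mathfrak{so}(2,6)$, and has even multiplicity. If only one occurs, Lemma 4.1 applies in type D with $n=4$. If both occur, each isotypic component has general kernel of dimension at most one. So $\delta_\sigma=0$. ∎

For a $\mathbb Q$-simple factor $K$ put $V_K=\mathrm{Lie}(K)V$ and $g_K=\frac12\dim V_K$. The space $V_K$ is a subvariation, since it is stable under $G$.

**4.2 Lemma.** *Let $K$ be deficient, and let $\sigma$ be a real factor of $K$ with $\delta_\sigma>0$.*

(a) *We have $V_K\otimes\mathbb C=\bigoplus_\tau V_\tau$, summed over the $e$ real factors of $K$, and $g_K=eg_\sigma$. Every noncompact $\tau$ has the same type and the same $n,k$ as $\sigma$. In type A its signature $(p_\tau,q_\tau)$ may differ and need not lie in the range of the table.*

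(b) *The subspaces $V_K$, for distinct deficient $K$, are mutually orthogonal.*

(c) *If $K$ has type A with $k=1$, or type C with $k=2$, then the other factors of $H$ act trivially on $V_K$.*

*Proof.* The Galois group permutes the pairs $(\mathfrak h_{\tau,\mathbb C},V_\tau)$ transitively. With Satake's list, this gives the assertion about types.

Let $\mu_\tau$ be the least dimension of a nontrivial $\mathfrak h_{\tau,\mathbb C}$-module. In the four types it is $n,2n,2n,12$, so $k<\mu_\tau$. The commutant of $\mathfrak h_\tau$ in $\mathrm{End}(V_\tau)$ is $M_k(\mathbb C)$ or $M_k(\mathbb C)^2$.

Let $\tau'\ne\tau$ be a real factor of a deficient $K'$, possibly equal to $K$, with parameter $k'$. If $V_\tau\cap V_{\tau'}\ne0$, then each of $\tau,\tau'$ acts nontrivially on the module of the other. This gives
$$\mu_{\tau'}\le k<\mu_\tau\le k'<\mu_{\tau'},$$
which is absurd. So these $V_\tau$ are sums of disjoint sets of $\mathfrak h_{\mathbb C}$-isotypic components. Each is self-dual, and (a) and (b) follow.

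In case (c), the centralizer of $\mathfrak h_\tau$ in $\mathfrak{sp}(V_\tau)$ is $\mathfrak{gl}_1$ or $\mathfrak{so}_2$. Both are abelian. ∎

## §5. Compactness

Let $U\neq0$ be a subvariation. Let $B\subset\mathrm{End}(U)$ be a division algebra that acts by Hodge endomorphisms at every point of $\mathcal X$ and is stable under the adjoint involution $*$ of $\psi$. This involution is positive. Put $B^-=\{c\in B:c^*=-c\}$. The equation
$$\psi(cu,w)=\mathrm{tr}_{B/\mathbb Q}(c\,h(u,w))\qquad(c\in B)$$
defines a nondegenerate form $h:U\times U\to B$. It satisfies $h(cu,c'w)=c\,h(u,w)\,c'^*$ and $h(w,u)=-h(u,w)^*$. We extend $h$ bilinearly, and $*$ linearly, over $\mathbb C$.

**5.1 Theorem.** *If $X$ is compact and $h$ has a nonzero rational isotropic vector, then*
$$r(U)<\tfrac12\dim U-\dim B^-.\tag{7}$$

*Proof.* The image of $\Phi_U$ lies in
$$Q=\{v\in U_{\mathbb C}:h(v,v)=0\}=\{v:\psi(cv,v)=0\text{ for all }c\in B^-\}.$$
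Call $v$ *free* if $c\mapsto cv$ is injective on $B_{\mathbb C}$. The differential of $\psi(cv,v)$ is $2\psi(cv,\cdot)$. So $Q$ is smooth of dimension $\dim U-\dim B^-$ at its free points.

Each $F_x\cap U_{\mathbb C}$ contains a free vector. Indeed, let $a_0\ne0$ be rational and isotropic. Then $\psi(w,\bar w)=0$ for all $w\in B_{\mathbb C}a_0$, so this space meets $\bar F_x$ trivially. Hence the $F_x$-component of $a_0$ is free.

Suppose (7) fails. Freeness and maximal rank are Zariski open conditions on $v$. So there is a pair $(x,v)$, with $v$ free, at which $\Phi_U$ is a submersion to $Q$. Tangent vectors to $\mathcal X$ commute with $B$ on $U_{\mathbb C}$. So the same is true at $(x,cv)$ for every unit $c\in B_{\mathbb C}$.

We use this freedom to normalize $v$. The operation $c^\dagger=\bar c^{\,*}$ is the adjoint for the Hodge metric, so it makes $B_{\mathbb C}$ a finite dimensional $C^*$-algebra. The element $\beta=\sqrt{-1}\,h(v,\bar v)$ is self-adjoint, and for $c\ne0$
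$$\mathrm{tr}(c\beta c^\dagger)=\sqrt{-1}\,\psi(cv,\overline{cv})>0.$$
So $\beta$ is positive definite. Replacing $v$ by $(\beta/2)^{-1/2}v$, we may assume $\beta=2$. Write $v=a+\sqrt{-1}\,b$ with $a,b$ real. The equations $h(v,v)=0$ and $\beta=2$ say that
$$h(a,a)=h(b,b)=0,\qquad h(a,b)=1.\tag{8}$$

Since $h$ is isotropic, (8) also has a rational solution. By Witt's theorem the real unitary group of $h$ is transitive on the real solutions. This group is a product of groups $\mathrm U(p,q)$, $\mathrm{Sp}(2n,\mathbb R)$ and $\mathrm{SO}^*(2n)$, so it is connected. By real approximation [PR94, Theorem 7.7], its rational points are dense. Hence there are rational solutions $(a',b')$ of (8) arbitrarily close to $(a,b)$.

For such a solution, $a'+tb'\in Q$ for all $t\in\mathbb C$. The image of $\Phi_U$ contains a neighbourhood of $v$ in $Q$. So we may fix $(a',b')$ such that, for every $t$ near $\sqrt{-1}$, there is $x_t\in\mathcal X$ with $a'+tb'\in F_{x_t}$. The rational plane $P=\mathbb Qa'+\mathbb Qb'$ is then a Hodge substructure at $x_t$, with period $t$.

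The points of $\mathcal H_g$ at which $P$ is a Hodge substructure form a copy of $\mathcal H_1\times\mathcal H_{g-1}$. For suitable arithmetic groups, the induced morphism
$$\Gamma_1\backslash\mathcal H_1\times\Gamma_2\backslash\mathcal H_{g-1}\to A_g$$
is finite. The preimage of $X$ is therefore compact, and has finite image in the affine curve $\Gamma_1\backslash\mathcal H_1$. So only countably many $t$ can occur, a contradiction. ∎

*Proof of Theorem 2.6.* Part (a) is the case $B=\mathbb Q$ of Theorem 5.1.

For (b), suppose that $K$ has no compact real factor and, in type A, that $e=1$ or $k=1$. Let $U\subset V_K$ be an irreducible rational $K$-module and put $B=\mathrm{End}_K(U)$. By Lemma 3.1, $U$ is a subvariation and $B$ acts by Hodge endomorphisms. Clearly $B$ is stable under $*$.

We have $U_{\mathbb C}=\bigoplus U_\tau$, where each $U_\tau$ is the module of the table with $k$ replaced by a common multiplicity $\ell\le k$. In type A,
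$$\ell\le\min(p_\tau,q_\tau)\ \text{ for every }\tau,\qquad n\ge2\ell+2.\tag{9}$$
The first inequality follows from deficiency if $e=1$, and from noncompactness if $k=1$. The second follows from deficiency.

The space $B^-$ is the centralizer of $K$ in $\mathfrak{sp}(U)$. Its complexification is a sum of $e$ copies of $\mathfrak{gl}_\ell$, $\mathfrak{so}_\ell$ or $\mathfrak{sp}_\ell$, in types A, C, D respectively. These have dimensions $\ell^2$, $\binom\ell2$, $\binom{\ell+1}2$. So by Lemma 4.1, for general $u\in F_x\cap U_{\mathbb C}$,
$$\dim e_u(\mathfrak p_K)=\tfrac12\dim U-\dim B^-.$$

Since $K$ is full, there is an $x$ such that $\mathrm{pr}_KT_x\mathcal X+\ker(e_v|\mathfrak p_K)=\mathfrak p_K$ for general $v\in F_x$. Let $u$ be the component of $v$ in $U_{\mathbb C}$. Then $\ker(e_v|\mathfrak p_K)\subset\ker e_u$. Also, the noncompact factors outside $K$ act trivially on $U$. Hence $e_u(T_x\mathcal X)=e_u(\mathfrak p_K)$, and (7) fails. To contradict Theorem 5.1, it remains to show that $h$ is isotropic.

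Let $E_0$ be the field of $*$-fixed central elements of $B$, and let $t=\dim U/\dim B$ be the rank of $h$. We use the Hasse principle: if $t\ge3$, then $h$ is isotropic provided that it has a totally isotropic free submodule of rank one over every completion of $E_0$. For this and the local facts below see [Scharlau85, Chapter 10]. The principle is also a case of Harder's theorem on projective homogeneous varieties [Harder68]. We go through Albert's classification.

*Type C.* If $\ell=1$, then $B=E_0$ and $h$ is alternating, hence isotropic. Otherwise $\ell=2$, $B$ is a totally indefinite quaternion algebra, and $t=n\ge3$. At places where $B$ splits, $h$ corresponds to a symplectic form. At the other places, which are finite, it corresponds to a quaternionic Hermitian form. That form is isotropic, because its trace form has $4t\ge5$ variables.

*Type D.* Here $\ell=2$, $B$ is a totally definite quaternion algebra, and $t=n\ge4$. A skew-Hermitian form of rank at least 4 over a local quaternion division algebra is isotropic. At places where $B$ splits, which are finite, $h$ corresponds to a quadratic form in $2t\ge8$ variables. Its Witt index is at least 2, as required.

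*Type A.* Here $B$ has degree $\ell$ over a CM field, and $t=n/\ell\ge3$ by (9). At a real place, $h$ corresponds to a Hermitian form of signature $(p_\tau,q_\tau)$, whose Witt index is at least $\ell$ by (9). At a finite place that splits in the CM field, the local condition holds because $t\ge2$. At any other finite place $B$ splits, and $h$ corresponds to a Hermitian form in $n$ variables. Its Witt index is at least $(n-2)/2\ge\ell$.

This proves the dichotomy in (b). Since $K$ has a noncompact factor, both alternatives give $e\ge2$. Finally, in type C with $k=1$, every $\mathfrak h_\tau$ is the full symplectic algebra of the real space underlying $V_\tau$. So no factor is compact, and this case cannot occur. ∎

## §6. Counting dimensions

For positive integers $y,y'$ we have
$$f(y+1)=y+f(y-1),\qquad f(y+1)-f(y)=\lceil y/2\rceil,\qquad f(y)+f(y')<f(y+y'),\tag{10}$$
$$16f(\lfloor y/2\rfloor)\ge y^2-2y-3.\tag{11}$$

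Throughout this section $X$ is compact with $\dim X>r(X)$, and $N$ is given by Theorem 2.4. Let $\mathcal K$ be the set of deficient $\mathbb Q$-simple factors of $N$. It is nonempty by (4), and Theorem 2.6(b) applies to its members of types A, C and D.

**6.1 Lemma.** *Let $\sigma$ be a real factor of $N$ with $\delta_\sigma>0$. Then $r_\sigma\ge3$ and $\delta_\sigma\le f(r_\sigma-1)$. Equality in the latter holds only in type A with $k=1$ and $|p-q|\le1$.*

*Proof.* In type A, $\delta_\sigma\le f(n-2k)$ and $r_\sigma-1\ge n-2\ge2$. This gives the inequality and its equality case.

In type C we have $k\ge2$, so $r_\sigma\ge2n-1$ and $\delta_\sigma\le\binom{n-1}2<f(2n-2)$. In type D, $r_\sigma\ge2n-3$ and $\delta_\sigma\le\binom{n-2}2<f(2n-4)$. In type S, $1<f(8)$. ∎

**6.2 Lemma.** *For $K\in\mathcal K$ put $c_K=r(V_K)+\delta_K$. Then $g_K\ge8$ and $c_K\le f(\lfloor g_K/2\rfloor)$. If equality holds in the latter, then $K$ has type A with $k=1$, and its signatures are either*
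$$(\lfloor n/2\rfloor,\lceil n/2\rceil),\ (n,0)\qquad\text{or}\qquad(2,3),\ (2,3),\ (5,0).$$

*Proof.* Let $s$ be the common value of the $g_\tau$, so that $g_K=es$. Project $e_v(T_x\mathcal X)$ to $V_\tau$. If $\tau$ is noncompact, the image has dimension at most $r_\tau$, by Lemma 3.1. If $\tau$ is compact, it has dimension at most $s$, and it is zero in the cases of Lemma 4.2(c). Hence
$$c_K\le\sum_{\tau\text{ noncompact}}d_\tau+s\cdot\#\{\tau\text{ compact}\},\tag{12}$$
and the last term may be dropped in the cases of Lemma 4.2(c). Outside type S we have $e\ge2$. The bound $g_K\ge8$ is clear in each case below.

*Type A, $k=1$.* Here $n\ge4$, $g_K=en$, and some factor is compact. So $c_K\le(e-1)f(n)$. For $e=2$ this equals $f(g_K/2)$. In general, (11) gives
$$16\big(f(\lfloor en/2\rfloor)-(e-1)f(n)\big)\ge(e-2)^2n^2-2en-3.$$
The right side is positive if $e\ge4$, or if $e=3$ and $n\ge7$. For $e=3$ and $n=4,5,6$, the required inequalities read $8<9$, $12=12$, $18<20$. This also gives the two equality cases.

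*Type C, $k=2$.* Here $n\ge3$, $g_K=2en$, and some factor is compact. So
$$c_K\le(e-1)\binom{n+1}2\le\frac{e^2}4\cdot\frac{2n^2}3<f(en).$$

*Type D, $k=2$.* Here $n\ge4$ and $g_K=2en$. We have $s=2n\le n^2/2$ and $d_\tau\le n^2/2-2$. So $c_K\le en^2/2-2<f(en)$.

*Type A with $k\ge2$, type C with $k\ge3$, or type D with $k\ge4$.* The table gives $s=kn\ge12$ and $d_\tau\le s^2/12$. Every real factor therefore contributes at most $s^2/12$ to (12). So $c_K\le es^2/12\le g_K^2/24$. Since $g_K\ge24$, this is less than $f(\lfloor g_K/2\rfloor)$ by (11).

*Type S.* Here $g_K=16e$ and $c_K<16e\le f(8e)$. ∎

*Proof of Theorem 2.7.* Put $r=r(X)$. Since $r_N\le r$, Lemma 6.1 together with (4) and (10) gives
$$\dim X\le r+\delta_N\le r+\sum_{\sigma:\ \delta_\sigma>0}f(r_\sigma-1)\le r+f(r-1)=f(r+1),\tag{13}$$
where $\sigma$ runs over real factors of $N$.

For the second bound, Lemma 4.2 gives an orthogonal decomposition into subvariations $V=V_0\oplus\bigoplus_{K\in\mathcal K}V_K$. Put
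$$g_0=\tfrac12\dim V_0,\qquad t=\lfloor g_0/2\rfloor,\qquad M=\sum_{K\in\mathcal K}\lfloor g_K/2\rfloor\ge4.$$
By Theorem 2.6(a), $r(V_0)\le\max(g_0-1,0)\le2t$. Now (4), the subadditivity of $r$, Lemma 6.2 and (10) give
$$\dim X\le r(V_0)+\sum_{K\in\mathcal K}c_K\le2t+f(M)\le f(M+t)\le f(\lfloor g/2\rfloor).\tag{14}$$
This completes the proof. ∎

## §7. The extremal subvarieties

**7.1 Lemma.** *Let $K$ be deficient of type A with $k=1$, and put $U=V_K$. Then $E=\mathrm{End}_K(U)$ is a CM field of degree $2e$. The $K(\mathbb R)^+$-orbit of the Hodge structure on $U$ is the domain $D_U$ of §1, with signatures $(p_\tau,q_\tau)$.*

*Proof.* The module $U_{\mathbb C}$ is a sum of $2e$ pairwise non-isomorphic irreducibles of dimension $n$. So $E$ is a commutative semisimple algebra of degree $2e$, and $*$ exchanges the two idempotents belonging to each $\tau$.

The operator $z$ from the proof of Lemma 3.1 preserves each irreducible summand. So $E$ acts by Hodge endomorphisms, and $*$ is positive. The fixed algebra of $*$ is a field, because the Galois group is transitive on the $\tau$. Hence $E$ is a CM field.

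The group $K$ lies in the special unitary group of the resulting Hermitian form. The two have the same dimension, so they are equal. ∎

*Proof of Theorem 1.3.* Suppose $\dim X=f(m)\ge i>r(X)$. We keep the notation of §6.

First let $m=i$. Then $r(X)=i-1$, and equality holds throughout (13). By (10) and Lemma 6.1, $N$ has exactly one real factor $\sigma$ with $\delta_\sigma>0$. It has type A with $k=1$ and $|p-q|\le1$, and $r_\sigma=r(X)$. So $n=i$.

Since $r(X)=a_N+r_N$, we get $a_N=0$. Also $N$ has no other noncompact factor, as each would add at least one to $r_N$. Thus $\mathcal X$ lies in a single orbit of the $\mathbb Q$-simple factor containing $\sigma$. That orbit has dimension $f(i)=\dim X$. By Lemma 7.1 and Theorem 2.6(b), we are in case (a).

Now let $m=\lfloor g/2\rfloor<i$. Then equality holds throughout (14). So $\mathcal K$ has a single member $K$, and it is one of the equality cases of Lemma 6.2. In particular $d_K=f(M)$. By Lemmas 4.2(c) and 7.1, $\mathcal X\subset D_{V_K}\times\mathcal H_{g_0}$. By (10), the equality $2t+f(M)=f(M+t)$ forces $t=0$ or $(M,t)=(4,1)$.

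If $t=0$, then $r(V_0)=0$, so the Hodge structure on $V_0$ is constant. Comparing dimensions, $X$ is unitary, and $M=\lfloor g/2\rfloor$. This is case (a), or the variety of case (b) with $g=15$.

If $(M,t)=(4,1)$, then $g_K=8$ and $r(V_0)=2$. So $g_0=3$ and $g=11$. As in the proof of Theorem 5.1, a product of arithmetic quotients of $\mathcal H_8$ and $\mathcal H_3$ maps finitely to $A_{11}$. So the projection of $\mathcal X$ to $\mathcal H_3$ lies over a compact subvariety of $A_3$. This has dimension at most 2, by Theorem 1.1 and $\lambda_3=0$. Since $\dim X=6$ and $d_K=4$, $X$ is the product described in (c).

Conversely, the varieties in (a), (b), (c) are compact, of dimensions $f(m)$, $12$, $6$. By Lemma 4.1 and Corollary 1.2, their evaluation ranks are $m-1$, $8$, $5$. By Lemma 2.2, together with the assumption $f(m)\ge i$, they give equality in (1) for exactly the stated values of $i$. ∎
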